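\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\bchi}{\bar\chi}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Classification of $\Z_{p^s}$-linear generalized Hadamard codes\\
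beyond the recursive construction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An additive code is a subgroup of a product of rings $\Z_{p^k}$. Bhunia
recently classified the generalized Hadamard (GH) codes which are Gray map
images of the $\Z_{p^s}$-additive codes given by a recursive construction.
In this paper, we consider all additive codes whose image is a GH code.
For odd $p$, we classify those with at least two generators of maximal
order, over arbitrary mixed alphabets. Two of them have equivalent images
if and only if they differ by a permutation and by multipliers congruent to
$1$ modulo $p^{k-1}$ at the coordinates over $\Z_{p^k}$. For $p=2$, we
classify the $\Z_{2^s}$-additive ones with $s\geq3$ and at least three such
generators, and we find two further kinds of equivalences. The number of
nonequivalent $\Z_{p^s}$-linear GH codes of length $p^t$ is
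$p^{\,p^{t-2}-t^2/\sigma+O(t)}$, where $\sigma=3$ for odd $p$ and $\sigma=4$
for $p=2$, and our classification covers almost all of them. In particular,
the recursive construction is not exhaustive. This answers a question of
Bhunia for odd $p$ and corrects a statement in the literature for $p=2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p$ be a prime. An \emph{additive code} is a subgroup $\C$ of
$\Z_{p^{k_1}}\times\cdots\times\Z_{p^{k_n}}$, and we put $s=\max k_i$. The
code is \emph{pure}, or $\Z_{p^s}$-additive, if every $k_i$ equals $s$, and
\emph{mixed} otherwise. Its \emph{type} is $(t_1,\dots,t_s)$ if
$\C\cong\Z_{p^s}^{t_1}\times\Z_{p^{s-1}}^{t_2}\times\cdots\times\Z_p^{t_s}$.
The Gray map $\Phi$ of \cite{Carlet,GS}, recalled in Section
\ref{sec:prelim}, turns $\C$ into a code over $\Z_p$ of length
$N=\sum p^{k_i-1}$, which is called $\Z_{p^s}$-linear when $\C$ is pure.
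Two codes over $\Z_p$ are \emph{equivalent} if a monomial map followed by a
translation carries one onto the other. The \emph{kernel} of a code $C$ is
$\K(C)=\{x:\ x+C=C\}$.

A vector over $\Z_p$ is \emph{balanced} if all symbols occur in it equally
often. A \emph{generalized Hadamard (GH) code} of length $N$ is a code $C$
with $pN$ words such that $\zero\in C$, $C+\one=C$, and the difference of
any two words is constant or balanced. These are the codes obtained from
normalized GH matrices, and for $p=2$ they are the Hadamard codes. We call
$\C$ an \emph{additive GH code} if $\Phi(\C)$ is a GH code.

For each type with $t_1\geq1$, a pure additive GH code $\cH^{t_1,\dots,t_s}$
is constructed in \cite{Krotov,FVV} for $p=2$, and recursively for every $p$
in \cite{BFV}. We call these codes \emph{canonical}. Equivalences among their
images are given in \cite{BFVV}. Their classification is completed by Bhunia
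\cite{Full}, whose main theorem says that canonical codes with $s\geq2$ and
$t_1\geq2$ have equivalent images only if they have the same type. For $p=2$,
their rank is determined in \cite{WS}. Particular mixed families are
constructed in \cite{Mixed}, and are classified or compared with the
canonical codes in \cite{KV,Profile,Profile2,Odd}.

It is asked in \cite[Section 9]{Full} whether, for odd $p$, every
$\Z_{p^s}$-linear GH code is equivalent to the image of a canonical code. For
$p=2$, this is stated as a fact in \cite{Full,WS}, with reference to
\cite{Krotov,FVV}. However, Krotov's theorem \cite[Section VI]{Krotov}
concerns the additive codes, and it allows each coordinate to be multiplied
by an arbitrary unit. For $s\geq3$, this operation can change the equivalence
class of the Gray image. Example \ref{ex:16} gives a counterexample of
length $16$. The results of \cite{Full,WS} on the canonical codes are not
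affected, but these codes are only a small part of the family.

In this paper, we extend the classification to noncanonical codes. Two
additive codes are \emph{similar} if one is obtained from the other by
permuting coordinates and by multiplying each coordinate over $\Z_{p^k}$,
$k\geq2$, by an integer congruent to $1$ modulo $p^{k-1}$. We call an
additive GH code \emph{reduced} if
\begin{itemize}
\item $p$ is odd, $s\geq2$ and $t_1\geq2$, the code being pure or mixed; or
\item $p=2$, the code is pure, $s\geq3$ and $t_1\geq3$.
\end{itemize}

The main results are Theorems \ref{thm:odd} and \ref{thm:binary}. For odd
$p$, two reduced codes have equivalent images if and only if they are
similar. This contains the main theorem of \cite{Full} for odd $p$. For $p=2$,
there are exactly two further sources of equivalence: certain sign changes
when $s=3$, and an operation on the codes containing $\two=(2,\dots,2)$,
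which can change the type. For odd $p$, Theorem \ref{thm:type} also shows
that the type is an invariant of all additive GH codes other than the pure
ones with $t_1=1$. Finally, Theorem \ref{thm:count} shows that the number of
classes of length $p^t$ is doubly exponential in $t$, whereas the canonical
codes give fewer classes than there are partitions of $t+1$. We do not
classify the nonreduced codes. They give a vanishing proportion of the classes
for odd $p$, and of the classes of pure codes for $p=2$.

We regard the coordinates of $\Phi(\C)$ as digit functions on the group $\C$,
as is done for the canonical codes in \cite{Profile2,WS}. We also use the
kernel blocks and the punctured codes of \cite{Profile,Full}. The descent of
\cite{Full} is not available, since the blocks of a noncanonical code need
not be interchangeable. Instead, we recover the addition of $\C$ from the
carries between digits. One step, Lemma \ref{lem:net}, is modelled on the
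classical recovery of a group from a net.

The paper is organized as follows. Section \ref{sec:prelim} contains two
lemmas on digits. In Section \ref{sec:structure}, we describe all additive GH
codes, and in Section \ref{sec:kernel} we study their kernels. Section
\ref{sec:equiv} gives the equivalences which do occur. In Section
\ref{sec:fibers}, we study the action of an equivalence on the fibers. The
classification is proved in Section \ref{sec:class}, and the codes are counted
in Section \ref{sec:count}. Section \ref{sec:concl} lists the cases which
remain open.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notation for digits and carries. Let
$\T=\Z[1/p]/\Z$. We identify $\Z_{p^k}$ with $\T_k=p^{-k}\Z/\Z$ through
$u\mapsto u/p^k$. Each $x\in\T$ is a finite sum $\sum_{j\geq1}d_j(x)p^{-j}$
with \emph{digits} $d_j(x)\in\{0,\dots,p-1\}$, and $d_j(x)=d_1(p^{j-1}x)$.
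Digits are usually read modulo $p$. When an element of $\Z_p$ multiplies an
element of $\T$, it stands for its representative in $\{0,\dots,p-1\}$. The
Gray map of $\T_k$ is
$$
\phi(x)_h=d_1(x)+\sum_{j=2}^{k}h_jd_j(x),\qquad h\in\Z_p^{k-1},
$$
and $\Phi$ applies it to every coordinate. The \emph{complement} of
$x\in\T_k$ is $x^*=-p^{-k}-x$, whose digits are $p-1-d_j(x)$ for $j\leq k$.
For digits $y$ and $z$, the \emph{carry} $c(y,z)$ is $1$ if $y+z\geq p$, and
$0$ otherwise. We have
\begin{equation}\label{eq:carry}
\phi(x+y)_h=\phi(x)_h+\phi(y)_h+c\bigl(d_2(x),d_2(y)\bigr)
\qquad\text{if } p^2y=0.
\end{equation}

For a finite abelian $p$-group $A$, we write $\hA=\operatorname{Hom}(A,\T)$
and $A[p^j]=\{a:\ p^ja=0\}$. A map between abelian groups is \emph{affine} if
it is a homomorphism, called its linear part, plus a constant. Note that
$\psi\in\hA$ is determined by the function $d_1\psi$, since
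$d_j\psi(a)=d_1\psi(p^{j-1}a)$.

\begin{lemma}\label{lem:carry}
Let $\psi_1,\psi_2\in\hA$ and $b\in A$, with $p\psi_1(b)=p\psi_2(b)=0$ and
$\psi_1(b)\neq0$. If $c(d_1\psi_i(a),d_1\psi_i(b))$ is the same for $i=1,2$,
for every $a\in A$, then $\psi_1=\psi_2$.
\end{lemma}

\begin{proof}
Put $y_i=d_1\psi_i(b)$. The sum of the carries over $a=0,b,\dots,(p-1)b$ is
$y_i$. Hence $y_1=y_2=y\neq0$. Now let $a$ run over a set $a_0+\Z b$. We see
that the nonconstant function $c(\cdot,y)$ on $\Z_p$ has the period
$d_1\psi_1(a_0)-d_1\psi_2(a_0)$. Therefore $d_1\psi_1=d_1\psi_2$.
\end{proof}

A map of $\T_k$ is \emph{digit-affine} if the digits of the image are affine
functions over $\Z_p$ of the digits of the argument. For $k\geq2$, let
$\Gamma_k$ be the set of maps $T(x)=(1+\mu p^{k-1})x+b$, where $pb=0$ if $p$
is odd and $4b=0$ if $p=2$. Such a map is digit-affine, since
\begin{equation}\label{eq:Gamma}
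d_1T=d_1+d_2(b)\,d_2+\mu d_k+d_1(b),\qquad d_2T=d_2+d_2(b),\qquad
d_jT=d_j\quad(j\geq3).
\end{equation}

\begin{lemma}\label{lem:digit}
Let $k\geq2$, and let $T(x)=ux+b$ be a digit-affine map of $\T_k$ with
$p\nmid u$. Then $T(x)$ or $T(x^*)$ belongs to $\Gamma_k$.
\end{lemma}

\begin{proof}
We work in $\Z_{p^k}$, write $x=\sum x_ip^i$, and use induction on $k$. Let
$k=2$. For $p=2$, all eight maps belong to $\Gamma_2$. For odd $p$, the
integers $\lfloor(u_0x_0+b_0)/p\rfloor$, with $0\leq x_0\leq p-1$, must form
an arithmetic progression modulo $p$. Their increments are $0$ or $1$, so they
are all equal. This forces $(u_0,b_0)=(1,0)$ or $(p-1,p-1)$, as required.

Let $k\geq3$. The reduction of $T$ modulo $p^{k-1}$ is digit-affine. After
replacing $T(x)$ by $T(x^*)$ if necessary, it belongs to $\Gamma_{k-1}$. For
$p=2$ and $k=3$, we use this replacement to make $b$ even. Thus
$$
T(x)\equiv(1+\mu p^{k-2})x+b_{k-2}p^{k-2}+b_{k-3}p^{k-3}\pmod{p^{k-1}},
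$$
where $b_{k-3}=0$ unless $p=2$ and $k\geq4$. The digit of index $k-2$ of
$T(x)$ is $y=x_{k-2}+\mu x_0+b_{k-3}x_{k-3}+b_{k-2}$. If $x_{k-2}\neq p-1$,
adding $p^{k-2}$ to $x$ increases only the digit $x_{k-2}$, so it changes the
top digit of $T(x)$ by a constant. On the other hand, this change is a constant
plus $c(y,1)$. Hence $c(y,1)$ is constant on the set $x_{k-2}\neq p-1$. For
odd $p$, this constant must be $0$, and so $\mu x_0+b_{k-2}=0$ for all $x_0$.
For $p=2$, we obtain $\mu=b_{k-3}=0$. In both cases $T\in\Gamma_k$.
\end{proof}

The canonical code $\cH^{t_1,\dots,t_s}$ is generated by the rows of the
matrix whose columns are the elements of
$\{1\}\times\Z_{p^s}^{t_1-1}\times(p\Z_{p^s})^{t_2}\times\cdots\times
(p^{s-1}\Z_{p^s})^{t_s}$. We use the following result only for $p=2$.

\begin{theorem}[{\cite[Theorem 7.2]{Full}}]\label{thm:Bhunia}
Two canonical codes, both with $s\geq2$ and $t_1\geq2$, have equivalent Gray
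images if and only if they have the same type.
\end{theorem}

\section{The additive GH codes}\label{sec:structure}

In this section, we describe every additive GH code by characters. We write
$A$ for the code $\C$ regarded as an abstract group. Its coordinates are
characters $\chi_1,\dots,\chi_n\in\hA$. Let $e=\Phi^{-1}(\one)$ be the vector
with all entries $1/p$. If $e\in A$, we put
$$
X=\{\chi\in\hA:\ \chi(e)=1/p\}.
$$
The \emph{orbit} of $\chi\in X$ is $\{u\chi:\ u\equiv1\bmod p\}$. It has
$p^{k-1}$ elements if $\chi$ has order $p^k$, and it consists of the elements
of $X$ with the same kernel as $\chi$. For pure binary codes, the next result
is a form of Krotov's theorem \cite{Krotov}. See \cite{SWK} for related perfect
codes over mixed alphabets.

\begin{theorem}\label{thm:structure}
The code $\Phi(\C)$ is a GH code if and only if $e\in A$, each $\chi_i$ has
order $p^{k_i}$, and $\chi_1,\dots,\chi_n$ is a system of representatives of
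the orbits in $X$.
\end{theorem}

\begin{proof}
We may assume that $e\in A$. Then $\Phi(\C)+\one=\Phi(\C)$, and
$\Phi(a)-\Phi(b)$ is constant if and only if $a-b\in\langle e\rangle$. Put
$\omega(x)=\exp(2\pi ix)$. For $x,y\in\T_k$, we have
$$
\sum_h\omega\Bigl(\frac{\phi(x)_h-\phi(y)_h}{p}\Bigr)
=\sum_{\substack{u\bmod p^k\\ u\equiv1\bmod p}}\omega\bigl(u(x-y)\bigr),
$$
because both sides equal $p^{k-1}\omega(x-y)$ if $p(x-y)=0$, and $0$
otherwise. Let $E$ be the multiset of the $N$ characters $u\chi_i\in X$, with
$u$ modulo $p^{k_i}$ and $u\equiv1\pmod p$. A vector $v$ over $\Z_p$ is
balanced if and only if $\sum_j\omega(v_j/p)=0$. Hence $\Phi(\C)$ is a GH code
if and only if $N=|A|/p=|X|$ and $\sum_{\chi\in E}\omega(\chi(a))=0$ for all
$a\notin\langle e\rangle$. This says that $E$ and $X$ have the same Fourier
transform, that is, $E=X$.
\end{proof}

Thus an additive GH code is a triple $(A,e,S)$, where $e\in A$ has order $p$
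and $S$ is any system of representatives of the orbits. Since $X$ generates
$\hA$, the exponent of $A$ is $p^s$. The code is pure if and only if
$e\in p^{s-1}A$. If a pure code contains $\one$, then
$S=\{\chi:\chi(\one)=p^{-s}\}$ and $\langle\one\rangle$ is a direct summand of
$A$, so the code is canonical up to a permutation.

\begin{example}\label{ex:16}
Let $\C\subseteq\Z_8^4$ be generated by $a=(1,1,1,3)$, $(0,4,0,4)$ and
$(0,0,4,4)$. By Theorem \ref{thm:structure}, $\Phi(\C)$ is a Hadamard code of
length $16$. We have $\Phi(a)+\Phi(2a)=\Phi(3,3,3,5)$, and
$(3,3,3,5)-3a=(0,0,0,4)\notin\C$. Hence $\Phi(\C)$ is nonlinear. All the
canonical codes give linear Hadamard codes at this length \cite{FVV,Full}, so
$\Phi(\C)$ is equivalent to none of them.
\end{example}

We regard the coordinates of $\Phi(\C)$ as functions $A\to\Z_p$, and call them
\emph{columns}. The \emph{fiber} of $\chi\in S$ is the set of columns
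$d_1\chi+W_\chi$, where $W_\chi$ is the span of the functions $d_j\chi$ with
$j\geq2$. A column $f$ in this fiber is a function of $\chi$ which is not
invariant under adding $1/p$ to $\chi$. Hence its group of periods is
$\ker\chi$. In particular, $f$ lies in only one fiber, and we write
$\chi_f=\chi$. We write $F_1\equiv F_2$ for functions which differ by a
constant, and $\Lambda$ for the space of affine functions $A\to\Z_p$.

Let $\C'=(A',e',S')$ be a second additive GH code. A monomial map occurring in
an equivalence between $\Phi(\C)$ and $\Phi(\C')$ preserves kernels, so it sends
$\one$ to a word of $\Phi(\C')$ without zero entries. Such a word is constant.
Hence the two images are equivalent if and only if there are a bijection
$g:A\to A'$, a scalar $\gamma\in\Z_p^*$ and a bijection $f\mapsto f'$ between
the columns such that
\begin{equation}\label{eq:equiv}
f'\circ g\equiv\gamma f\qquad\text{for every column } f.
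\end{equation}
We then call $g$ an \emph{equivalence}. We write $\chi'_f\in S'$ for the
character of $f'$, and we put
$$
\theta_f=\chi'_f\circ g:A\to\T .
$$

\section{The kernel}\label{sec:kernel}

In this section, we determine the kernel in the cases that we need. By
\eqref{eq:carry}, it always contains $\Phi(A[p])$. The \emph{label} of
$\chi\in X$ is the linear form $\kappa_\chi=d_1\chi|_{A[p]}$. The labels are all
the linear forms on $A[p]$ with $\kappa(e)=1$, and the characters with a given
label form a coset of $p\hA$. The elements of $S$ with a given label form a
\emph{block}. When the kernel is $\Phi(A[p])$, these blocks correspond to the
kernel blocks of \cite{Full}.

\begin{lemma}\label{lem:block}
Let $q\in A$ have order $p^j$ with $j\geq2$. If the characters of the block with
label $\kappa$ all take the same value at $q$, then $\kappa(p^{j-1}q)\neq0$. In
particular, an element at which a whole block vanishes belongs to $A[p]$.
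\end{lemma}

\begin{proof}
Assume that $\kappa(p^{j-1}q)=0$, and put $q_1=p^{j-2}q$. Every $\chi$ with
label $\kappa$ satisfies $p\chi(q_1)=0$, so its whole orbit takes the same value
at $q_1$. Hence a whole coset of $p\hA$ takes the same value at $q_1$. This
gives $pq_1=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $l\geq2$ and $a,b,a^\circ\in A$, with $p^la=0$ or $p^lb=0$. Assume that
\begin{equation}\label{eq:digitwise}
d_j\chi(a^\circ)=d_j\chi(a)+d_j\chi(b)\ \text{ in }\Z_p
\qquad\text{for all }\chi\in S\text{ and }j\geq l-1 .
\end{equation}
Then $\rho=p^{l-2}(a+b-a^\circ)$ belongs to $A[p]$, and
$\kappa_\chi(\rho)=c(d_l\chi(a),d_l\chi(b))$ for all $\chi\in S$.
\end{lemma}

\begin{proof}
When $p^{l-2}\chi(a)$ and $p^{l-2}\chi(b)$ are added, the only possible carry
goes from the second digit to the first. Hence
$\chi(\rho)=c(d_l\chi(a),d_l\chi(b))/p$.
\end{proof}

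If $\Phi(b)$ is in the kernel, then for every $a$ the element $a^\circ$ with
$\Phi(a^\circ)=\Phi(a)+\Phi(b)$ satisfies \eqref{eq:digitwise} for all $j\geq1$.
We call a code \emph{exceptional} if it is pure and $t_1=1$.

\begin{proposition}\label{prop:kerodd}
Let $p$ be odd, let $\C$ be nonexceptional, and let $b$ have order $p^l$ with
$l\geq2$. Then there is $a\in A$ for which no $a^\circ$ satisfies
\eqref{eq:digitwise}. In particular, $\K(\Phi(\C))=\Phi(A[p])$.
\end{proposition}

\begin{proof}
Assume the contrary. For each $a$, the function $\kappa\mapsto\kappa(\rho)$ of
Lemma \ref{lem:rho} is affine on the affine space of labels, and it takes only
the values $0$ and $1$. Since $p\geq3$, it is constant. By Lemma
\ref{lem:carry}, the character $p^{l-1}\chi$ is the same for all $\chi\in S$,
and it is nonzero. Hence all the elements of $S$ have the same order, and
$p^{l-1}\hA$ is cyclic and nonzero. That is, $\C$ is exceptional.
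\end{proof}

\begin{proposition}\label{prop:kerbin}
Let $p=2$, and let $\C$ be pure with $s\geq3$ and $t_1\geq2$. If
$\Phi(b)\in\K(\Phi(\C))$ and $2b\neq0$, then $d_j\chi(b)=1$ for all $\chi\in S$
and $2\leq j\leq s$. In that case, $\C$ is similar to a canonical code.
\end{proposition}

\begin{proof}
Let $b$ have order $2^l$, and take a label with $\kappa(2^{l-1}b)=1$. By Lemma
\ref{lem:rho}, for each $a$ the digit $d_l\chi(a)$ is constant on this block. So
$2^{l-1}\chi$ is the same character $\psi$ throughout the block. Hence
$2^l\hA\subseteq\langle\psi\rangle$, and $t_1\geq2$ gives $l=s$.

For $2\leq j\leq s$, we apply Lemma \ref{lem:rho} to an element $a$ with
$2^{j-1}a=e$. It shows that $d_j\chi(b)$ depends only on the label. Hence
$\chi(2b)$ is constant on each block. By Lemma \ref{lem:block}, we have
$d_s\chi(b)=1$ for every $\chi\in S$.

Now assume that $2\leq j<s$, that $d_{j+1}\chi(b)=1$ for every $\chi\in S$, and
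that $d_j\chi(b)=0$ on the block with label $\kappa$. Since $t_1\geq2$, there is
a nonzero $v\in2^{s-1}A$ with $\kappa(v)=0$. Take $a$ with $2^ja=v$, and put
$q=2^{j-2}(a+b-a^\circ)$. Then
$$
\chi(q)=\tfrac14\,d_{j+1}\chi(a)+\tfrac12\,d_j\chi(a)\,d_j\chi(b),
\qquad d_{j+1}\chi(a)=\kappa_\chi(v).
$$
Thus $2q=v\neq0$, while the block vanishes at $q$. This contradicts Lemma
\ref{lem:block}, and the first assertion follows by descending induction. It
says that $\chi(-b)$ is $2^{-s}$ or $(1+2^{s-1})2^{-s}$ for each $\chi\in S$, so
a similar code contains $\one$.
\end{proof}

\section{Two sources of equivalences}\label{sec:equiv}

In this section, we determine the affine equivalences, and we construct some
binary equivalences which are not affine. For a $\Z_8$-additive code $\C$ and
$b\in\C$, let $\C^b$ be the code obtained by changing the sign of the
coordinates at which $b$ is odd.

\begin{proposition}\label{prop:affine}
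Let $\C$ be reduced, and let $\C'$ be any additive GH code. There is an affine
equivalence $A\to A'$ if and only if $\C'$ is similar to $\C$, or $p=2$, $s=3$
and $\C'$ is similar to $\C^b$ for some $b\in\C$.
\end{proposition}

\begin{proof}
By \eqref{eq:Gamma}, a map in $\Gamma_k$ permutes the coordinates of $\phi$ up to
constants. For $p=2$, so does the complement. This gives an affine equivalence
between similar codes. For $\C^b$, we apply to the $i$th coordinate the map
$x\mapsto(-1)^{b_i}(x+b_i)$ of $\Z_8$. This map belongs to $\Gamma_3$, possibly
after a complement.

Conversely, let $g(a)=\alpha(a)+b'$ be an equivalence, with $\alpha$ an
isomorphism. Comparing the groups of periods in \eqref{eq:equiv}, we obtain
$\chi'_f\alpha=u_f\chi_f$ with $u_f\equiv\gamma\pmod p$. So fibers correspond to
fibers, and the map $x\mapsto u_fx+\chi'_f(b')$ is digit-affine. By Lemma
\ref{lem:digit}, $u_f\equiv\pm1\pmod{p^{k-1}}$ whenever $\chi_f$ has order
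$p^k$ with $k\geq2$. If $p$ is odd, then $\gamma=\pm1$ and all these signs equal
$\gamma$. So $\gamma\alpha$ shows that the codes are similar.

If $p=2$, Lemma \ref{lem:digit} also shows that $4\chi'_f(b')=0$ when the sign is
$+$, and that $4\chi'_f(b')=-2^{2-s}$ when it is $-$. So the sign is
$(-1)^{d_s\chi'_f(b')}$, which is constant on blocks. For $s=3$, this is the
assertion with $b=\alpha^{-1}(b')$. Let $s\geq4$. If the sign is $+$ on some
block, then $8b'=0$ by Lemma \ref{lem:block}, and all signs are $+$. Hence all
signs are equal, and $\alpha$ or $-\alpha$ shows that the codes are similar.
\end{proof}

Now let $p=2$ and $s\geq2$, and let $B$ be a finite abelian group with $2^sB=0$.
A homomorphism $\ell:B\to\Z_2$ is \emph{admissible} if $\ell\neq d_s\beta$ for
every $\beta\in\widehat B$. We then put
$$
A(B,\ell)=\{(x,y)\in\T_s\times B:\ d_s(x)=\ell(y)\},\qquad e=(\tfrac12,0),
\qquad z=(2^{1-s},0).
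$$
The characters with $\chi(z)=2^{1-s}$ are the maps
$\chi_\beta(x,y)=x+\beta(y)$, with $\beta\in\widehat B$. They have order $2^s$,
and each orbit contains exactly two of them, which differ by the factor
$1+2^{s-1}$. They therefore define, up to similarity, a pure additive GH code
$\C(B,\ell)$. In this code $z=\two$, and the quotient by $\langle\two\rangle$ is
$B$. Conversely, every $\Z_{2^s}$-additive GH code containing $\two$ has this
form. To see it, fix $\chi\in S$ and send $a$ to
$(\chi(a),a+\langle\two\rangle)$.

\begin{proposition}\label{prop:fold}
Let $\ell$ and $\ell'$ be admissible. The map which fixes $(x,y)$ if
$\ell(y)=\ell'(y)$, and sends it to $(x^*,-y)$ otherwise, is an equivalence from
$\C(B,\ell)$ to $\C(B,\ell')$.
\end{proposition}

\begin{proof}
Let $\tau_\ell:\T_{s-1}\times B\to A(B,\ell)$ be the bijection which fixes
$(x,y)$ if $\ell(y)=0$, and sends it to $(x^*,-y)$ otherwise. Complements are
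taken in $\T_s$. On $\T_{s-1}\times B$, put
$f_{\beta,h}=\phi(x+\beta(y))_h$ for $h\in\Z_2^{s-1}$. Since a complement changes
all $s$ digits, the columns of $\C(B,\ell)$, composed with $\tau_\ell$, are the
functions
$$
f_{\beta,h}+(1+h_2+\cdots+h_s)\,\ell .
$$
Each of them is of the form $f_{\beta',h}$, because
$f_{\beta,h}+\ell=f_{\beta+\ell/2,h}$. Conversely, $f_{\beta,h}$ is unchanged if
we multiply $\beta$ by $1+2^{s-1}$ and add $1$ to $h_s$. So we may assume that
$h_2+\cdots+h_s=1$, and every $f_{\beta,h}$ occurs. Thus the set of columns does
not depend on $\ell$. The map in the statement is $\tau_{\ell'}\tau_\ell^{-1}$.
\end{proof}

The functions $f_{\beta,h}$ are the columns of an additive GH code with group
$\Z_{2^{s-1}}\times B$. For $s=2$, the proof recovers the equivalence between
$\Z_4$-linear and $\Z_2\Z_4$-linear Hadamard codes of Krotov and Villanueva
\cite{KV}.

\begin{example}
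Let $s=3$ and $B=\Z_8^2\times\Z_4\times\Z_2$. If $\ell$ is the last coordinate,
then $\C(B,\ell)$ has type $(3,1,0)$. If $\ell$ is the third coordinate modulo
$2$, then it has type $(3,0,2)$. Hence the type is not an invariant of reduced
binary codes.
\end{example}

\section{The fibers}\label{sec:fibers}

In this section, we show that an equivalence $g$ preserves the fibers up to
affine functions. We say that a column $f$ is \emph{regular} if
$p\chi_{f_1}=p\chi_f$ for every column $f_1$ with $\chi'_{f_1}=\chi'_f$. In that
case, $\chi_{f_1}-\chi_f$ has order at most $p$, so
$f_1-f\in W_{\chi_f}+\Lambda$. By \eqref{eq:equiv}, a regular column satisfies
\begin{equation}\label{eq:regular}
d_1\theta_f\in\gamma\,d_1\chi_f+W_{\chi_f}+\Lambda,\qquad
d_j\theta_f\in W_{\chi_f}+\Lambda\quad(j\geq2).
\end{equation}

\begin{proposition}\label{prop:regodd}
If $p$ is odd, then every column is regular.
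\end{proposition}

\begin{proof}
Let $f_0'$ and $f_1'$ lie in the same fiber. Then so does $f_2'=2f_0'-f_1'$, and
$f_1+f_2=2f_0$ because columns vanish at $0$. Write $\chi_i=\chi_{f_i}$, and let
$p^k$ be the largest of the three orders. If $k=1$, there is nothing to prove.
Otherwise, take $b\in p^{k-2}A$ with $p\chi_i(b)\neq0$ for some $i$. By
\eqref{eq:carry}, the carries $c_i=c(d_2\chi_i(a),d_2\chi_i(b))$ satisfy
$c_1+c_2\equiv2c_0\pmod p$ for every $a$. Since they are $0$ or $1$, they are
equal. Lemma \ref{lem:carry} gives $p\chi_0=p\chi_1=p\chi_2$.
\end{proof}

\begin{theorem}\label{thm:type}
Let $p$ be odd. Two nonexceptional additive GH codes with equivalent Gray images
have the same type.
\end{theorem}

\begin{proof}
We prove by induction on $j\geq0$ that $g(a+b)-g(a)\in A'[p^j]$ for all $a\in A$
and $b\in A[p^j]$. By symmetry, this gives $|A[p^j]|=|A'[p^j]|$ for all $j$, and
hence $A\cong A'$.

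The case $j=0$ is trivial. Assume the assertion for $j$, and let
$b\in A[p^{j+1}]$ and $i>j$. By \eqref{eq:regular}, $d_i\theta_f=w+\nu$, where
$w$ is a linear combination of the digits of $\chi_f$ and $\nu\in\Lambda$. Both
$d_i\theta_f$ and $\nu$ are invariant under translation by $pb$, and hence so is
$w$. If $\chi_f(b)$ has order $p^r$, it follows that $w$ does not involve the
first $r-1$ digits. Therefore translation by $b$ changes $w$, and also
$d_i\theta_f$, by a constant.

Put $b'=g(g^{-1}(0)+b)$. We have shown that
$$
d_i\chi'(g(a+b))=d_i\chi'(g(a))+d_i\chi'(b')
\qquad\text{for all }a\in A,\ \chi'\in S'\text{ and }i>j.
$$
By Proposition \ref{prop:kerodd}, the order of $b'$ is at most $p^{j+1}$. So
$\chi'(g(a+b))$ and $\chi'(g(a))$ have the same digits beyond the first $j+1$,
which completes the induction.
\end{proof}

In particular, for odd $p$, the mixed codes of different types constructed in
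\cite{Mixed} have nonequivalent images.

From now on, $g$ is an equivalence between reduced codes, and we assume that
\begin{equation}\label{eq:hyp}
\K(\Phi(\C'))=\Phi(A'[p]).
\end{equation}
For odd $p$, this holds by Proposition \ref{prop:kerodd}. Since equivalences
preserve kernels, there is an injective homomorphism $\iota:A[p]\to A'[p]$ with
\begin{equation}\label{eq:iota}
g(a+v)=g(a)+\iota v,\qquad f'(\iota v)=\gamma f(v),\qquad\iota e=\gamma e'.
\end{equation}
For $v\in A[p]\setminus\langle e\rangle$, the columns with $f(v)=0$ are, by
Theorem \ref{thm:structure}, the columns of an additive GH code with group
$A/\langle v\rangle$. We call it the code \emph{punctured at $v$}. The map $g$
induces an equivalence between the codes punctured at $v$ and at $\iota v$.

\begin{proposition}\label{prop:regbin}
Let $p=2$. Then every column is regular. Moreover, there is a function
$\eps:A\to\Z_2$ with $\eps(0)=0$ such that
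$d_2\theta_f\equiv d_2\chi_f+\eps$ for every column $f$.
\end{proposition}

\begin{proof}
Let $b\in2^{s-2}A$ be such that $v=2b\notin\langle e\rangle$. By
\eqref{eq:carry},
\begin{equation}\label{eq:elation}
f(a+b)=f(a)+f(b)+f(v)\,d_2\chi_f(a).
\end{equation}
So $b$ gives a kernel vector of the code punctured at $v$. Through $g$, it
corresponds to a kernel vector of the code punctured at $\iota v$, which is the
image of some $b''\in A'/\langle\iota v\rangle$. The latter code is pure and has
at least two generators of order $2^{s'}$. We say that $b$ is \emph{good} if
$2b''=0$. By Proposition \ref{prop:kerbin}, for every column with $f(v)=0$,
\begin{equation}\label{eq:good}
d_{s'}\theta_f(a+b)-d_{s'}\theta_f(a)=
\begin{cases}0&\text{if $b$ is good},\\1&\text{otherwise}.\end{cases}
\end{equation}

Assume that $b$ is good, and lift $b''$ to $b'\in A'$. Then
$2b'\in\langle\iota v\rangle$, and $g(a+b)=g(a)+b'+\eps_b(a)\,\iota v$ for some
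function $\eps_b$. For a column with $f(v)=1$, we compare \eqref{eq:elation} with
\eqref{eq:carry} for $f'$, and obtain
$d_2\chi_f\equiv f'(2b')\,d_2\theta_f+\eps_b$. If $2b'=0$, then $2\chi_f$ is the
same for all these columns. This is false, because $t_1\geq3$ gives two of them
with different restrictions to $2^{s-1}A$. Hence
\begin{equation}\label{eq:second}
d_2\chi_f\equiv d_2\theta_f+\eps_b\qquad\text{whenever } f(v)=1.
\end{equation}
The value $f(v)=f'(\iota v)$ depends only on $\chi'_f$. So \eqref{eq:second}
shows that every column with $f(v)=1$ is regular.

Next, we show that every $b$ is good. Fix a column $f_0$. By \eqref{eq:iota} and
\eqref{eq:good}, each $b\in2^{s-2}A$ with $f_0(2b)=0$ changes
$d_{s'}\theta_{f_0}$ by a constant, and this constant is additive in $b$. Since
$t_1\geq3$, there are two such elements whose doubles are independent. One of
them, or their sum, is a good element $b_0$. If $2b=2b_0$, then $b$ is good too.
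Otherwise, there is a column with $f(2b)=0$ and $f(2b_0)=1$. It is regular, so
$d_{s'}\theta_f\in W_{\chi_f}+\Lambda$. This space is fixed pointwise by
translation by $b$, because $2\chi_f(b)=0$ and $b\in2A$. By \eqref{eq:good}, $b$
is good.

Finally, since $t_1\geq3$, any two columns both take the value $1$ at some
$v\in2^{s-1}A\setminus\langle e\rangle$. Both assertions now follow from
\eqref{eq:second}.
\end{proof}

\section{The classification}\label{sec:class}

We can now recover the addition of a reduced code. We keep the hypothesis
\eqref{eq:hyp}, and we assume that $s\geq3$ until Theorem \ref{thm:odd}. For odd
$p$, we put $\eps=0$.

Let $\kappa_f$ be the label of $\chi'_f$, and let $\bchi_f=d_s\chi_f$, which is a
homomorphism $A\to\Z_p$. By \eqref{eq:iota}, $\bchi_f$ is determined by the
restriction of $\kappa_f$ to $R=\iota(p^{s-1}A)$, a space of dimension $t_1$. We
say that $f$ is \emph{full} if $\bchi_f\neq0$. For $p=2$, every column is full.
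For columns $f_i$, we abbreviate the subscript $f_i$ to $i$. A \emph{frame} is
\begin{itemize}
\item for odd $p$, a triple $f_0,f_1,f_2$ with $2\kappa_0=\kappa_1+\kappa_2$ and
with the $\bchi_i$ pairwise independent;
\item for $p=2$, a quadruple $f_0,\dots,f_3$ with $\sum\kappa_i=0$ and with any
three of the $\bchi_i$ independent.
\end{itemize}

Every full column $f_0$ belongs to a frame. For odd $p$, we use the labels
$\kappa_0$ and $\kappa_0\pm\eta$, where $\eta(e')=0$ and $\eta|_R$ is independent
of $\kappa_0|_R$. Such a form $\eta$ exists because $\dim R\geq2$. For $p=2$, we
use $\kappa_0+\langle\eta_1,\eta_2\rangle$, where $\eta_1,\eta_2$ vanish at
$e'\in R$ and are independent on $R$. Moreover, the labels of full columns span
the dual of $A'[p]$. Indeed, for odd $p$, any other label $\kappa$ equals
$2(\kappa+\eta)-(\kappa+2\eta)$, with $\eta(e')=0$ and $\eta|_R\neq0$.

For a map $F$ from $A$ to an abelian group and a triple $P=(a;m,n)$, we put
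$$
\delta_PF=F(a+m+n)-F(a+m)-F(a+n)+F(a).
$$

\begin{lemma}\label{lem:net}
Let $M=pA$ or $M=A$. Assume that $\delta_P\theta_f=0$ whenever $f$ is full,
$m,n\in M$ and $\chi_f(m)=0$. Then $g$ is affine on every coset of $M$.
\end{lemma}

\begin{proof}
We consider only triples with $m,n\in M$. Assume that some $\delta_Pg$ is nonzero.
Choose $j$ such that all the elements $q_P=p^j\delta_Pg$ belong to $A'[p]$, and
not all are zero. Let $f_0$ be a full column, and complete it to a frame.

The identity
$\delta_{(a;m+m_0,n)}=\delta_{(a;m,n)}+\delta_{(a+m;m_0,n)}$ and the symmetry in
$m$ and $n$ show that $\delta_P\theta_0$ depends only on $a$, $\chi_0(m)$ and
$\chi_0(n)$. If $r$ characters have independent forms $\bchi$, then together they
map $A$ onto $\T_s^r$ and $pA$ onto $p\T_s^r$. So we may change $m$ and $n$ within
$M$, keeping $\delta_P\theta_0$, in such a way that each of the other characters
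of the frame vanishes at $m$ or at $n$. For the new triple $P'$, we have
$\kappa_i(q_{P'})=0$ for all $i\neq0$. The relation between the labels gives
$\kappa_0(q_P)=\kappa_0(q_{P'})=0$. Since these labels $\kappa_0$ span the dual of
$A'[p]$, every $q_P$ is zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:shape}
We have $s'\leq s$, and $\eps$ is a homomorphism. For each full column $f$, the
function $\lambda_f=d_s\theta_f$ belongs to $\Lambda$ and depends only on
$\kappa_f$. Moreover, there are a map $\tchi_f=\pm\chi_f+\mathrm{const}$ with
values in $\T_s$, a scalar $\mu_f$ and a function $\nu_f\in\Lambda$ such that
\begin{equation}\label{eq:shape}
d_1\theta_f=d_1\tchi_f+\mu_f\,d_{s-1}\tchi_f+\nu_f,\qquad
d_j\theta_f=d_j\tchi_f+\eps\quad(2\leq j\leq s-1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:regular}, $\theta_f(a)$ depends only on $\chi_f(a)$ and on $a+pA$. By
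Lemma \ref{lem:net}, $g$ is affine on the cosets of $pA$. So, for a full column,
$\theta_f(a+n)=\theta_f(a)+u\chi_f(n)$ for $n\in pA$, where $u$ may depend on the
coset of $a$. By \eqref{eq:iota}, $u\equiv\gamma\pmod p$. Hence the digits
$d_j\theta_f$ with $j\geq s$ are constant on the cosets of $pA$, and by
\eqref{eq:regular} they belong to $\Lambda$.

For odd $p$, we have $s'=s$ by Theorem \ref{thm:type}. Let $p=2$, and assume that
$s'>s$. Then $d_{s'-1}\theta_f$ and $d_{s'}\theta_f$ are affine for every $f$. So,
for all $a',b'\in A'$, the element $g(g^{-1}(a')+g^{-1}(b')-g^{-1}(0))$ satisfies
\eqref{eq:digitwise} with $l=s'$. By Lemma \ref{lem:rho}, the product
$d_{s'}\chi'(a')\,d_{s'}\chi'(b')$ is linear in the label. But on a frame for
$\C'$ itself, the two factors can be $(1,1,0,0)$ and $(1,0,1,0)$, and their
product has nonzero sum. Hence $s'\leq s$, and
$\lambda_f(a)=\kappa_f(p^{s-1}g(a))$.

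On each coset of $pA$, the first $s-1$ digits of $\theta_f$ are obtained from
those of $\chi_f$ by a map $x\mapsto ux+b$ of $\T_{s-1}$. By \eqref{eq:regular},
this map is digit-affine. As a map on digits, its linear part is the same for all
cosets, and its constant part is an affine function of the coset. We apply Lemma
\ref{lem:digit} and \eqref{eq:Gamma} with $k=s-1$.

If $p$ is odd, a complement changes the sign of the linear part. So it occurs on
all cosets or on none, and we take $\tchi_f=\chi_f^*$ or $\tchi_f=\chi_f$
accordingly. This gives \eqref{eq:shape}.

If $p=2$, a complement adds $1$ to every digit. For $s\geq4$, the linear part
determines the value $d_2(b)$ in \eqref{eq:Gamma}, and we take
$\tchi_f=\chi_f+d_2(b)/4$. For $s=3$, we take $\tchi_f=\chi_f$. In both cases, we
obtain \eqref{eq:shape} with some $\eps_f\in\Lambda$ in place of $\eps$. Replacing
$\tchi_f$ by its complement if necessary, we have $\eps_f(0)=0$. Then
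$\eps_f=\eps$ by Proposition \ref{prop:regbin}.
\end{proof}

We put $\tilde\lambda_f=d_s\tchi_f$. This is an affine function with linear part
$\pm\bchi_f$. In \eqref{eq:theta}, \eqref{eq:G} and their consequences, $\delta_P$
is applied to the integer-valued functions which multiply $p^{-s}$. Note that
\begin{equation}\label{eq:vanish}
\delta_P\tilde\lambda_f=0\quad\text{and}\quad
\delta_P(d_{s-1}\tchi_f)\equiv0\pmod p\qquad\text{if }\bchi_f(m)=0 .
\end{equation}

\begin{proposition}\label{prop:rigidodd}
If $p$ is odd, then $g$ is affine.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shape}, every full column satisfies
\begin{equation}\label{eq:theta}
\theta_f=\tchi_f+\frac{\lambda_f-\tilde\lambda_f}{p^s}
+\frac{\mu_fd_{s-1}\tchi_f+\nu_f}{p}.
\end{equation}
Let $\ell_f$ be the linear part of $\lambda_f$. It is enough to prove that
$\ell_f\in\langle\bchi_f\rangle$ for every full $f$. Indeed, $\theta_f-\nu_f/p$ is
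then a function of $\chi_f$, and Lemma \ref{lem:net} applies with $M=A$.

Assume that $\ell_0\notin\langle\bchi_0\rangle$, and let $f_1$ be a full column
with $\bchi_1$ independent of $\bchi_0$. We claim that $\ell_1$ is a nonzero
multiple of $\bchi_0$. Otherwise, there is $n$ with $\ell_1(n)=0$ and
$\bchi_0(n)\neq0$. There is also $m$ with $\bchi_1(m)=0$ and $\bchi_0(m)\neq0$. Let
$P=(a;m,n)$, with $a$ arbitrary. By \eqref{eq:vanish} and \eqref{eq:theta}, the
block with label $\kappa_1$ vanishes at $\delta_Pg$. So $p\,\delta_Pg=0$ by Lemma
\ref{lem:block}, and \eqref{eq:theta} for $f_0$ gives
$\delta_P\lambda_0\equiv\delta_P\tilde\lambda_0\pmod{p^{s-1}}$. Both sides belong
to $\{0,\pm p\}$, so they are equal.

As functions of $a$, the left side depends only on $\ell_0(a)$, and the right side
only on $\bchi_0(a)$. Since $\ell_0\notin\langle\bchi_0\rangle$, both sides are
constant, and hence zero, because their mean is zero. But
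$\tilde\lambda_0(a+n)-\tilde\lambda_0(a)$ is a nonconstant integer-valued function
of $\bchi_0(a)$, so it is not invariant under translation by $m$. This
contradiction proves the claim.

Now take a frame $f_0,f_1,f_2$. By the claim, $\ell_1$ and $\ell_2$ are nonzero
multiples of $\bchi_0$. In particular $\ell_1\notin\langle\bchi_1\rangle$. The
claim, with $f_1$ in place of $f_0$, shows that $\ell_2$ is also a multiple of
$\bchi_1$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:rigidbin}
Let $p=2$. Then $s'=s$. Moreover, either $g$ is affine, or $\C'$ has the form
$\C(B,\ell)$ and there is an affine equivalence from $\C$ to some $\C(B,\ell')$.
\end{proposition}

\begin{proof}
Put $G(a)=(-1)^{\eps(a)}g(a)$. Let $\lambda^\circ_f$ be $\lambda_f+\eps$ modulo
$2$, and let $\ell_f$ be its linear part. Since $-x=x^*+2^{-s}$ in $\T_s$, Lemma
\ref{lem:shape} gives
\begin{equation}\label{eq:G}
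\chi'_fG=\tchi_f+\frac{\eps+\lambda^\circ_f-\tilde\lambda_f}{2^s}
+\frac{\mu_fd_{s-1}\tchi_f+\nu_f+\eps}{2}.
\end{equation}
An affine function with values in $\{0,1\}$ and linear part $\xi$ has
$\delta_P=\pm2\,\xi(m)\xi(n)$. Also, $\delta_P(d_{s-1}\tchi_f)$ is
$\bchi_f(m)\bchi_f(n)$ modulo $2$. Hence $Q=2^{s-2}\delta_PG$ belongs to $A'[2]$,
and
\begin{equation}\label{eq:Q}
\kappa_f(Q)=\eps(m)\eps(n)+\ell_f(m)\ell_f(n)+\bchi_f(m)\bchi_f(n).
\end{equation}
So $Q=Q(m,n)$ is biadditive and does not depend on $a$.

\emph{Step 1: $\ell_f=\bchi_f$.} Take a frame $f_0,\dots,f_3$. Put
$V_i=\ker\bchi_i$, and let $L_i$ be the span of $Q(V_i,A)$. If $m\in V_i$, then by
\eqref{eq:vanish} and \eqref{eq:G} all the characters of the block $\kappa_i$ take
the same value at $\delta_PG$. The same holds for sums of such elements. By Lemma
\ref{lem:block}, $\kappa_i$ is injective on $L_i$.

We claim that $\kappa_i(Q)$ does not depend on $i$. Since $A=V_i+V_j$ for
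$i\neq j$, this is clear if all the $L_i$ are zero. Assume, say, that
$L_0=\{0,v\}$ with $v\neq0$. Any two of the three groups $V_0\cap V_j$, $j\neq0$,
generate $V_0$. So $Q(V_0\cap V_j,A)\neq0$, and hence $L_j=L_0$, for at least two
indices $j\neq0$. Then $Q$ takes its values in $L_0$. Three of the labels take the
value $1$ at $v$, and so does the fourth, which is their sum. This proves the
claim.

By \eqref{eq:Q}, the bilinear form
$D=\ell_i\otimes\ell_i+\bchi_i\otimes\bchi_i$ does not depend on $i$. If $D\neq0$,
then for each $i$ we have $\ell_i\neq\bchi_i$, so there is $m$ with $\ell_i(m)=0$
and $\bchi_i(m)=1$. Then $D(m,\cdot)=\bchi_i$. Thus $D$ has rank at least $3$,
whereas its rank is at most $2$. Hence $D=0$ and $\ell_i=\bchi_i$.

The linear part of $\lambda_f$ is therefore $\bchi_f+\eps$, which is nonzero for
some $f$. So $s'=s$. Since $\C'$ is pure, no $\lambda_f$ is constant, and thus
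$\eps\neq\bchi_f$ for every $f$.

\emph{Step 2: $\chi'_fG-2^{-s}\eps$ is affine.} By Step 1,
$\lambda^\circ_f-\tilde\lambda_f$ is $0$ or $1-2\tilde\lambda_f$. So \eqref{eq:G}
gives
$$
\delta_P(\chi'_fG)=2^{-s}\delta_P\eps\pm\bchi_f(m)\bchi_f(n)\,\vartheta_f,
$$
where $\vartheta_f\in\T$ does not depend on $P$. Take a frame $f_0,\dots,f_3$, and
consider the elements $m$ for which $(\bchi_1(m),\bchi_2(m),\bchi_3(m))$ has
weight one. They generate $A$, and $\bchi_0(m)=1$ for all of them. Since
$\eps\neq\bchi_0$, one of them has $\eps(m)=0$. Let $n$ be another one, which gives
a different vector of weight one. Then the blocks $\kappa_1$, $\kappa_2$ and
$\kappa_3$ vanish at $\delta_PG$. By Lemma \ref{lem:block},
$\delta_PG\in A'[2]$, and then $\kappa_0(\delta_PG)=0$. Hence $\vartheta_0=0$.

\emph{Step 3.} If $\eps=0$, Step 2 says that $g$ is affine. Let $\eps(m)=1$ for
some $m$. For $P=(0;m,m)$, we have $\delta_P\eps=-2$, so $z=-\delta_PG$ is the
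vector $\two\in\C'$. We write $\C'=\C(B,\ell)$, with elements $(x,y)$, where $x$ is
one of the characters in $S'$.

By Step 2, $g$ is affine on $\ker\eps$. So it maps $\ker\eps$ onto a coset of a
subgroup of index $2$, and there is a homomorphism $\eps':A'\to\Z_2$ with
$\eps'g\equiv\eps$. We have $\eps'(z)=0$, so $\eps'$ is defined on $B$. Moreover,
$d_s\chi'_f\neq\eps'$ for every $f$, since $\lambda_f\equiv\bchi_f+\eps$. Hence
$\ell'=\ell+\eps'$ is admissible.

Compose $g$ with the equivalence of Proposition \ref{prop:fold}. If $\eps'g=\eps$,
the composite is
$$
a\mapsto\bigl(x(G(a))-2^{-s}\eps(a),\ y(G(a))\bigr).
$$
Its first component is affine by Step 2, and so is the second, because
$\delta_PG\in\langle z\rangle$ for every $P$. If $\eps'g=\eps+1$, the composite is
this map followed by $(x,y)\mapsto(x^*,-y)$, and it is affine too.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{thm:odd}
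Let $p$ be odd, and let $\C$ and $\C'$ be additive GH codes, pure or mixed, with
$s,s'\geq2$ and $t_1,t_1'\geq2$. Then $\Phi(\C)$ and $\Phi(\C')$ are equivalent if
and only if $\C$ and $\C'$ are similar.
\end{theorem}

\begin{proof}
Similar codes have equivalent images by Proposition \ref{prop:affine}. Conversely,
assume that the images are equivalent. By Theorem \ref{thm:type}, $A\cong A'$. If
$s\geq3$, we apply Propositions \ref{prop:rigidodd} and \ref{prop:affine}.

Let $s=2$ and $v\in A[p]\setminus\langle e\rangle$. If $v\in pA$, the kernel of the
code punctured at $v$ has dimension at least $t_1+t_2$. Otherwise, this code has
type $(t_1,t_2-1)$, and its kernel has dimension $t_1+t_2-1$ by Proposition
\ref{prop:kerodd}. Hence
$|pA\setminus\langle e\rangle|=|pA'\setminus\langle e'\rangle|$. So $e\in pA$ if and
only if $e'\in pA'$, and therefore $(A,e)\cong(A',e')$. For $s=2$, all the systems
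$S$ for a given pair give similar codes.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $\C$ be a $\Z_{2^s}$-additive and $\C'$ a $\Z_{2^{s'}}$-additive Hadamard code,
with $s,s'\geq3$ and $t_1,t_1'\geq3$. Then $\Phi(\C)$ and $\Phi(\C')$ are equivalent
if and only if $s=s'$ and at least one of the following holds:
\begin{itemize}
\item[(i)] $\C'$ is similar to $\C$;
\item[(ii)] $s=3$, and $\C'$ is similar to $\C^b$ for some $b\in\C$;
\item[(iii)] both codes contain $\two$, and
$\C/\langle\two\rangle\cong\C'/\langle\two\rangle$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are sufficient by Propositions \ref{prop:affine} and
\ref{prop:fold}. Conversely, assume that the images are equivalent. If both kernels
contain images of elements of order greater than $2$, then both codes are similar
to canonical codes by Proposition \ref{prop:kerbin}, and (i) holds by Theorem
\ref{thm:Bhunia}. Otherwise, since the conditions are symmetric, we may assume
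\eqref{eq:hyp}.

If $g$ is affine, Proposition \ref{prop:affine} gives (i) or (ii). If not,
Propositions \ref{prop:rigidbin} and \ref{prop:affine} give $\C'=\C(B,\ell)$, and
show that $\C(B,\ell')$ is similar to $\C$, or to some $\C^b$ with $s=3$.
Similarities fix $\two$, so (iii) holds in the first case. In the second case,
$\two+4b\in\C$ and $\C/\langle\two+4b\rangle\cong B$. So $\two\in\C$. If $a_1$
denotes the first entry of $a$, the map $a\mapsto a+2a_1b$ is an automorphism of
$\C$ which sends $\two$ to $\two+4b$. Hence $\C/\langle\two\rangle\cong B$, and (iii)
holds again.
\end{proof}

\section{The number of nonequivalent codes}\label{sec:count}

In this section, $p$ is fixed and $t$ tends to infinity. Let $\cN_{t,p}$ be the
number of equivalence classes of GH codes of length $p^t$ which are Gray images of
additive codes. Let $\cN^\circ_{t,p}$ be the number of those classes which contain
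the image of a pure code. Put $\sigma=3$ if $p$ is odd, and $\sigma=4$ if $p=2$.

\begin{theorem}\label{thm:count}
Both $\log_p\cN_{t,p}$ and $\log_p\cN^\circ_{t,p}$ are equal to
$$
p^{t-2}-\frac{t^2}{\sigma}+O(t).
$$
The classes which do not contain the image of a reduced code form a proportion at
most $p^{-t^2/(\sigma^2-\sigma)+O(t)}$ of the $\cN^\circ_{t,p}$ classes and, if $p$ is
odd, of the $\cN_{t,p}$ classes.
\end{theorem}

\begin{proof}
There are $p^{O(t)}$ pairs $(A,e)$ with $|A|=p^{t+1}$, up to isomorphism. Fix one.
Let $Y$ be the set of systems $S$, taken up to the multipliers allowed in a
similarity. The similarity classes of codes with this pair are the orbits of
$\Aut(A,e)$ on $Y$. An orbit of characters of order $p^k$ has $p^{k-1}$ elements,
and it offers $p^{k-2}$ choices if $k\geq2$. So each of its elements contributes
$\max(k-2,0)\,p^{1-k}$ to $\log_p|Y|$. This equals $p^{-2}$ for $3\leq k\leq\sigma$,
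and it is at most $\frac34p^{-2}$ otherwise. We have $|X|=p^t$, and at least half of
the elements of $X$ have order $p^s$. Hence $\log_p|Y|\leq p^{t-2}$, with equality
for pure codes with $3\leq s\leq\sigma$. Moreover, $\log_p|Y|\leq\frac78p^{t-2}$ if
$s$ is outside this range, and such pairs are negligible.

Let $3\leq s\leq\sigma$, and put $m_j=t_1+\cdots+t_j$ and $\Sigma=\sum_jm_j^2$. Then
$\sum_jm_j=t+1$ and $|\End A|=p^\Sigma$. At least a proportion $4^{-s}$ of the
endomorphisms are invertible, so $|\Aut(A,e)|=p^{\Sigma-O(t)}$.

For the lower bound, take $s=\sigma$, take the $m_j$ as equal as possible, and take
$e\in p^{s-1}A$. For large $t$, the codes are pure and reduced, and they form at
least $p^{\,p^{t-2}-t^2/\sigma-O(t)}$ similarity classes. For $p=2$, at most $|A|$ of
these classes contain $\two$, since the element $\two$ of $A$ determines the class.
We discard them. The remaining classes have nonequivalent images by Theorems
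\ref{thm:odd} and \ref{thm:binary}.

For the upper bound, we use Burnside's lemma. Assume that $\alpha\in\Aut(A,e)$ moves
the orbit of some $\chi_0\in X$ of order $p^s$. Then there is $a$ with
$\chi_0(a)=0\neq\chi_0(\alpha a)$. Choose $a_0$ such that $\chi_0(a_0)$ has order
$p^s$. At least $p^{t-3s}$ elements of $X$ agree with $\chi_0$ at $a$, $\alpha a$ and
$a_0$. So $\alpha$ moves at least $p^{t-4s}$ orbits of characters of order $p^s$. For
a point of $Y$ fixed by $\alpha$, the choice in one orbit determines the choices
along its whole cycle. Hence $\alpha$ fixes at most $|Y|\,p^{-p^{t-4s}/2}$ points.

The characters of order $p^s$ in $X$ generate a subgroup of index at most $2p$. So
$\hA$ is generated by at most $t+1$ of them together with a bounded number of other
characters. An automorphism which fixes all their orbits has at most $p^{s-1}$
possible values on each of the former, so there are $p^{O(t)}$ such automorphisms.
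Therefore $\Aut(A,e)$ has at most $p^{\,p^{t-2}-\Sigma+O(t)}$ orbits on $Y$.

Finally, $\Sigma\geq(t+1)^2/\sigma$, which gives the upper bound. If $t_1\leq2$, then
$\Sigma\geq(t-1)^2/(\sigma-1)$, which gives the last assertion.
\end{proof}

The canonical codes of length $p^t$ give at most $2^t$ classes. Hence, for every
prime $p$, almost no $\Z_{p^s}$-linear GH code is equivalent to the image of a
canonical code. This answers the question of \cite[Section 9]{Full} in the negative.

\section{Conclusions and further research}\label{sec:concl}

We have described all additive GH codes, classified the Gray images of the reduced
ones, and determined the logarithm of the total number of classes up to $O(t)$. For
odd $p$, the Gray image of a reduced code determines the additive code up to
similarity. For $p=2$, the only other equivalences between reduced codes are those
in (ii) and (iii) of Theorem \ref{thm:binary}.

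Two cases remain open. For odd $p$, they are the codes with $t_1=1$. Theorem
\ref{thm:type} shows that the type is still an invariant among the mixed ones. The
hypothesis $t_1\geq2$ cannot be removed from Theorem \ref{thm:odd}, since
$\cH^{2,1}$ and $\cH^{1,1,0}$ have equivalent images \cite{BFVV}. For $p=2$ and
$s\geq3$, they are the mixed codes and the pure codes with $t_1\leq2$. In particular,
Theorem \ref{thm:binary} does not cover the canonical codes with $t_1=2$ which are
classified in \cite{Full}. For these codes there are no frames, and a different
argument is needed.

\end{document}
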